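# Soliton resolution for the coupled Fokas–Lenells equation with arbitrary H¹ data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ling, Feng and Zhu showed that the explicit $N$-bright soliton of the coupled Fokas–Lenells equation splits into single solitons at large times. We prove that every $H^1$ solution of the $n$-component equation with equal signs splits into solitons, up to a remainder that tends to zero uniformly in $x$. No weight, smallness or spectral assumption is needed. Infinitely many eigenvalues, multiple eigenvalues, spectral singularities and algebraic solitons are all allowed. We also find the asymptotic distribution of the mass over velocities. When there is no algebraic soliton and each soliton has a velocity of its own, the solution converges to a sum of exact one-soliton solutions with constant positions, phases and polarizations.

## I. Introduction

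The Fokas–Lenells (FL) equation [1,2] is an integrable equation of nonlinear Schrödinger (NLS) type which models short optical pulses. It is the first negative flow of the Kaup–Newell hierarchy [3]. Its coupled version was introduced by Guo and Ling [4]. Ling, Feng and Zhu [5] constructed its Darboux transformation (DT) and a large family of solitons. They proved that the $N$-bright soliton with distinct velocities tends to a sum of $N$ single solitons as $t\to\pm\infty$ [5, Proposition 2]. Later work gave multi-component formulas [6], a matrix DT [7] and further degenerate solutions [8]. All these results concern explicit solutions.

For general initial data, the long-time behaviour has been studied by the nonlinear steepest descent method. Xu and Fan [9] treated the scalar FL equation with Schwartz data and no solitons. Cheng and Fan treated generic weighted data with solitons [10], and proved global existence in $H^3\cap H^{2,1}$ in the absence of resonances [11]. Soliton resolution is also known for generic weighted data of the derivative NLS equation [12] and of the coupled NLS equation [13]. These asymptotic results require finitely many eigenvalues and exclude spectral singularities. For the Benjamin–Ono equation, whose Lax operator is self-adjoint, resolution was recently proved by other methods [14,15]. We know of no resolution theorem for the coupled FL equation.

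In this paper we consider

$$
u_{xt}+u+\tfrac{i}{2}\left(|u|^2u_x+u\,u^\dagger u_x\right)=0,\qquad u(\cdot,0)=u_0\in H^1(\mathbb R;\mathbb C^n). \tag{1}
$$

For $n=2$ this is the equation of [5] with $\sigma=1$, and for $n=1$ it is the FL equation. Our objective is to extend the asymptotic decomposition of [5] from the $N$-soliton to all solutions of (1). The main results are Proposition 4, which holds for every $u_0\in H^1$, and Proposition 5, which gives the exact form of the decomposition in [5] when the velocities are distinct.

Several ideas are borrowed. Bahouri and Perelman [16] combined profile decomposition, factorization of the transmission coefficient and counting of its zeros to obtain a priori bounds for the derivative NLS equation. Harrop-Griffiths, Killip and Vişan [17] used the phase of that coefficient on the imaginary axis. The principle that limits of translates are reflectionless is familiar from Remling's theorem [18], and limit profiles are identified through their spectral support in [15]. The main new steps here are Lemmas 4, 6 and 7.

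In Section II we collect the properties of the Jost solutions and the DT. In Section III we attach to each $L^2$ potential spectral data which also detect algebraic solitons. In Section IV we show that solutions are global and bounded. In Section V we analyze them along rays, and in Section VI we prove the resolution. Section VII contains a summary and discussion.

## II. Spectral problem and Darboux transformation

We write the Lax pair of [4,5] with $\zeta=1/\lambda$ and $z=\zeta^2$:

$$
\Phi_x=U\Phi,\quad \Phi_t=V\Phi,\qquad U=iz\sigma_3+\zeta Q_x,\quad V=\frac{i}{4z}\sigma_3+\frac i2\sigma_3\left(Q^2-\zeta^{-1}Q\right). \tag{2}
$$

Here $\sigma_3=\mathrm{diag}(1,-I_n)$ and $Q=\begin{pmatrix}0&u^\dagger\\u&0\end{pmatrix}$. Block indices 1 and 2 refer to this splitting. We write $z=s+iy$, take $\zeta$ in the first quadrant when $z\in\mathbb C_+$, and set

$$
\theta(x,t;z)=i\Big(zx+\frac t{4z}\Big),\qquad v(z)=\frac1{4|z|^2},\qquad \omega(z)=4(\pi-\arg z),\qquad b_w(z)=\frac{1-z/w}{1-z/\bar w}. \tag{3}
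$$

Thus $\operatorname{Re}\theta=-y\,(x-v(z)t)$. The phrase "$R_k\to\infty$ slowly" refers to any integer sequence tending to infinity below a threshold given by a diagonal argument.

### A. Jost solutions

In the $x$-equation we allow any potential $p\in L^2$ in place of $u_x$, and call $M=\|p\|_2^2$ its mass. Let $T(x,x')$ be the transfer matrix, so that $\Phi(x)=T(x,x')\Phi(x')$. It is entire in $\zeta$, and its diagonal blocks are even. For $z<0$ it is unitary. For $z>0$ it lies in $U(1,n)$, so

$$
|T_{11}|^2=1+|T_{12}|^2=1+|T_{21}|^2,\qquad \|T^{\pm1}\|\le2|T_{11}|\qquad(z>0). \tag{4}
$$

Put $W(x,x')=e^{iz|x-x'|}T(x,x')$. For $z\in\mathbb C_+$ define the following Jost solutions:

- $m(x)$ is the first column of $W(x,+\infty)$, and $\ell(x)$ is the first row of $W(-\infty,x)$;
- $E(x)$ consists of the last $n$ columns of $W(x,-\infty)$, and $F(x)$ of the last $n$ rows of $W(+\infty,x)$.

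The scalar $a[p]=\ell m$ and the matrix $A[p]=FE$ do not depend on $x$. By definition,

$$
m_1(x)=a[p1_{>x}],\quad \ell_1(x)=a[p1_{<x}],\quad E_2(x)=A[p1_{<x}],\quad F_2(x)=A[p1_{>x}]. \tag{5}
$$

**Lemma 1.** *(a) For $z\in\mathbb C_+$,*

$$
\|W(x,x')\|\le\exp\Big(\tfrac14\cot\big(\tfrac12\arg z\big)\,\Big|\int_x^{x'}|p|^2\Big|\Big). \tag{6}
$$

*(b) The Jost solutions exist and are holomorphic in $\mathbb C_+$. They are Lipschitz in $p$ on bounded subsets of $L^2$, uniformly in $x$ and in each sector $\delta\le\arg z\le\pi-\delta$. Moreover $\ell E=0$, $Fm=0$, $\det A=a$ and*

$$
aI=m\ell+E\,\mathrm{adj}(A)\,F. \tag{7}
$$

*(c) If $p_k\rightharpoonup p$ in $L^2$, then along a subsequence*

$$
m_k\to a_+m,\qquad \ell_k\to a_-\ell,\qquad E_k\to EA_-,\qquad F_k\to A_+F \tag{8}
$$

*locally uniformly. Here $a_\pm$ and $A_\pm$ are the limits of $a$ and $A$ for the potentials $p_k1_{\pm x>R_k}$, with $R_k\to\infty$ slowly.*

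**Proof:** (a) For $x<x'$, the vector $g=W(x,x')g_0$ satisfies

$$
\partial_x|g|^2=4y|g_2|^2+4\operatorname{Re}\zeta\,\operatorname{Re}(\bar g_1p^\dagger g_2)\ge-\frac{(\operatorname{Re}\zeta)^2}{y}|p|^2|g|^2 .
$$

Since $(\operatorname{Re}\zeta)^2/y=\frac12\cot(\frac12\arg z)$, Gronwall's inequality gives (6). For $x>x'$ the first term is $-4y|g_1|^2$, and the argument is the same.

(b) The column $m$ solves

$$
m_2(x)=-\zeta\int_x^\infty e^{2iz(x'-x)}p\,m_1\,dx',\qquad m_1(x)=1-\zeta\int_x^\infty p^\dagger m_2\,dx' .
$$

Eliminating $m_2$ gives a Volterra equation whose kernel is dominated by a function of $L^1$ norm at most $|z|M/(2y)$. Its Neumann series gives existence, holomorphy and the Lipschitz bound. The other three solutions are treated in the same way. Approximation by compactly supported potentials shows that $a(iy)\to1$ as $y\to0$, so $a\not\equiv0$.

The quantities $e^{-2izx}\ell E$ and $e^{2izx}Fm$ are constant in $x$, and each tends to zero at one end. Hence $\binom{\ell}{F}(m,E)=\mathrm{diag}(a,A)$. Jacobi's identity $\det T(x',x)_{22}=T(x,x')_{11}\det T(x',x)$, with $\det T(x',x)=e^{iz(1-n)(x'-x)}$, gives $\det A=a$. Then (7) follows.

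(c) By the Arzelà–Ascoli theorem, $T_k\to T$ on bounded intervals. By Montel's theorem, a subsequence of $m_k$ converges to a bounded solution of the differential equation for $m$. Such a solution satisfies the integral equations above with $1$ replaced by the limit $a_+$ of its first entry at $+\infty$. So it equals $a_+m$, and (5) identifies $a_+$. The other limits are obtained in the same way. $\square$

**Lemma 2.** *Let $u\in H^1$, $p=u_x$ and $z=iy\to0$. Then $m_1=1+O(y)$ and $E_2=I+O(y)$, uniformly in $x$ and on bounded subsets of $H^1$. Moreover*

$$
\log a=-z\int p^\dagger u-2iz^2H(u)+o(y^2),\qquad H(u)=\int\Big(|u|^2-\tfrac12|u|^2\operatorname{Im}u^\dagger u_x\Big)dx. \tag{9}
$$

**Proof:** Setting $m_2=\zeta rm_1$ gives

$$
r=(\partial_x-2y)^{-1}\big(u_x-z\,r\,p^\dagger r\big),\qquad m_1(x)=\exp\Big(-z\int_x^\infty p^\dagger r\Big).
$$

The operator $(\partial_x-2y)^{-1}\partial_x$ has norm at most one on $H^1$ and tends strongly to the identity. The operator $y(\partial_x-2y)^{-1}$ maps $L^1\cap L^2$ to $H^1$ with norm $O(y^{1/2})$. By contraction, $r$ exists for small $y$, is bounded in $H^1$, and tends to $u$. This proves the estimate for $m_1$. The substitution $E_1=\zeta\tilde rE_2$ treats $E_2$ in the same way. Finally,

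$$
\int p^\dagger(r-u)=-\int u^\dagger(r-u)_x=z\int\big(2i\,u^\dagger r+(u^\dagger r)(p^\dagger r)\big)=2izH(u)+o(y).\qquad\square
$$

### B. Darboux transformation and bright solitons

Let $\Phi_1=(\varphi,\psi)^T\neq0$ solve (2) at $\zeta_1$, where $\operatorname{Re}\zeta_1>0$ and $z_1\notin\mathbb R$. Put $d=\zeta_1|\varphi|^2-\bar\zeta_1|\psi|^2$. In our variables the DT of [5, Section III] (see also [4,7]) is

$$
D=I+\frac{(z_1-\bar z_1)\zeta}{\zeta_1(\bar z_1-z)}\begin{pmatrix}\zeta|\varphi|^2/d&-\bar\zeta_1\varphi\psi^\dagger/d\\ \bar\zeta_1\psi\bar\varphi/\bar d&-\zeta\psi\psi^\dagger/\bar d\end{pmatrix},\qquad u[1]=u+\frac{z_1-\bar z_1}{|z_1|}\,\frac{\psi\bar\varphi}{\bar d}. \tag{10}
$$

The transfer matrix of $u[1]$ is $D(x)T(x,x')D(x')^{-1}$. The following facts are read off from (10).

- The inverse $D^{-1}=\sigma_3D(\bar\zeta)^\dagger\sigma_3$ has the same form, with parameter $\bar\zeta_1$ and vector $(\varphi/d,\psi/\bar d)^T$.
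- If $\psi=0$, then $D=\mathrm{diag}(b_{z_1},I)$. If $\varphi=0$, then $D=\mathrm{diag}\big(1,\,I+(b_{z_1}-1)\psi\psi^\dagger/|\psi|^2\big)$.
- Since $|d|\ge|\operatorname{Im}\zeta_1||\Phi_1|^2$, for $z_1\in\mathbb C_+$ and either parameter $\zeta_1$ or $\bar\zeta_1$ we have

$$
|u[1]-u|\le\tfrac14\omega(z_1)|z_1|^{-1/2},\qquad \|D^{\pm1}-I\|\le C\omega(z_1)\quad\text{for }|z|\ge2|z_1|. \tag{11}
$$

An *$N$-soliton* with distinct eigenvalues $z_1,\dots,z_N\in\mathbb C_+$ is obtained from $u=0$ by $N$ transformations with parameters $\bar\zeta_j$ and generic vectors. Generic means that the solution used at each step grows at both ends, which excludes two proper subspaces. These are the $N$-bright solitons of [5].

At each step, $\psi/\varphi\to0$ at $+\infty$ and $\varphi/|\psi|\to0$ at $-\infty$, both exponentially. Hence an $N$-soliton and its derivative decay exponentially, and $a=\prod b_{z_j}$. By (9), $H=\frac12\sum\operatorname{Im}z_j^{-2}$.

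Let $\theta_1=\theta(x,t;z_1)$ and $\gamma\in\mathbb C^n\setminus\{0\}$. The vector $(e^{-\bar\theta_1},-e^{\bar\theta_1}\gamma/|\gamma|^2)^T$ gives the one-soliton of velocity $v(z_1)$,

$$
S(x,t;z_1,\gamma)=\frac{2i\sin(\arg z_1)\,e^{-2\theta_1}\gamma}{\zeta_1|e^{-2\theta_1}\gamma|^2-\bar\zeta_1}. \tag{12}
$$

For this solution $m=b_{z_1}D\binom10$ and $E\gamma=b_{z_1}D\binom0\gamma$. Letting $z\to z_1$ shows that $\gamma$ is its norming vector:

$$
e^{\theta}m=e^{-\theta}E\gamma\qquad\text{at }z=z_1. \tag{13}
$$

As $z_1\to\rho>0$, the solitons (12) with a fixed centre tend to the algebraic solitons of [5],

$$
\frac{2i\,e^{-2\theta(x,t;\rho)}\,\mathbf e}{\sqrt\rho\,\big[4\rho(x-x_0-v(\rho)t)+i\big]},\qquad|\mathbf e|=1. \tag{14}
$$

Since $b_\rho\equiv1$, the function $a$ does not detect them. The spectral data of the next section do.

## III. Spectral data and trace formula

Let $\Omega=\overline{\mathbb C}_+\setminus\{0\}$ and $\Omega'=\mathbb C_+\cup(0,\infty)$. The letter $O$ denotes an open annulus centred at $0$, possibly $\mathbb C\setminus\{0\}$, and $O_+=O\cap\mathbb C_+$. Let $f$ be holomorphic in $O$ with no zeros on the positive axis. We write $Z_f$ for the counting measure of its zeros in $\mathbb C_+$, and define

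$$
d\mu_f=\frac2\pi\,\frac{\log|f(s)|}{s}\,ds\quad\text{on }\mathbb R,\qquad \nu_f=\omega Z_f+\mu_f. \tag{15}
$$

Let $\Theta$ be smooth, with compact support in $O\cap\Omega$, and zero on the negative axis. Green's formula and the Cauchy–Riemann equations give

$$
2\pi\int\Theta\,dZ_f-\int_{\mathbb R}\log|f|\,\partial_y\Theta\,ds=\iint_{\mathbb C_+}\log|f|\,\Delta\Theta-\int_0^\infty\arg f\;\partial_s\Theta\,ds . \tag{16}
$$

For $\Theta=\chi(|z|)(\pi-\arg z)$, the left side equals $\frac\pi2\int\chi(|z|)\,d\nu_f$.

### A. Compactly supported potentials

If $p$ has compact support, then $a$ is entire. We call $(Z,\nu)=(Z_a,\nu_a)$ the *data* of $p$. Since $|a|\ge1$ for $z>0$ and $|a|\le1$ for $z<0$, we have $\mu_a\ge0$.

We say that data converge if $Z_k\to Z$ vaguely on $\Omega'$ and $\nu_k\to\nu$ vaguely on $\Omega$. The limit $Z$ is integer valued and may have points on $(0,\infty)$. The difference $\mu=\nu-\omega Z$ is a nonnegative measure on $\mathbb R\setminus\{0\}$. Data with $\nu(\Omega)\le C$ form a compact metrizable set.

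**Lemma 3.** *If $p$ has compact support, then $\nu(\Omega)\le M$, with equality for smooth $p$. Moreover*

$$
\log|a(z)|=\int\log|b_w(z)|\,dZ(w)+\frac12\int\frac{s'y}{|z-s'|^2}\,d\mu(s'). \tag{17}
$$

*Let $\mathfrak h(z)$ be the part of the last term that comes from $s'>0$. If $p$ is supported between $x$ and $x'$, then*

$$
\|W(x,x')\|\le2e^{\mathfrak h},\qquad\|A\|\le e^{\mathfrak h},\qquad\|\mathrm{adj}A\|\le e^{\mathfrak h}. \tag{18}
$$

*Relations (17) and (18) pass to the limit along $L^2$-bounded sequences whose data converge. In particular, the limit of $a$ is never identically zero.*

**Proof:** Let $p$ be smooth. The substitution $\zeta m_2=pm_1/(2i)+g$ gives

$$
m_1'=\frac{|p|^2}{2i}m_1+p^\dagger g,\qquad g'=-2izg-\frac{(pm_1)'}{2i}.
$$

An integration by parts gives $g=O(1/z)$. Hence $a=e^{iM/2}+O(1/z)$ in $\overline{\mathbb C}_+$, and also $a(0)=1$. Deforming $p$ to $0$ through $\tau p$, and using $|a|\ge1$ on $[0,\infty]$, we see that $\arg a$ increases by exactly $M/2$ along the positive axis. Take $\chi=\chi_0(\varepsilon\log|z|)$ in (16), with $\chi_0=1$ near $0$, and let $\varepsilon\to0$. This gives $\nu(\Omega)=M$.

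Formula (17) is the Poisson–Jensen formula. On the real axis, $A^\dagger A-I$ has rank at most one, so the singular values of $A$ are $1,\dots,1,|a|$. Together with (4), this proves (18) on $\mathbb R$. Since $\|W\|\le\exp(|z|^{1/2}\|p\|_1)$, the Phragmén–Lindelöf principle extends (18) to $\mathbb C_+$.

To pass to limits, fix $z$. The function $\log|b_w(z)|/\omega(w)$ extends continuously to $w=s'<0$, with value $\frac12s'y/|z-s'|^2$. So for $\arg w\ge\pi/2$, the right side of (17) is the integral of a single kernel against $\nu$. For $\arg w\le3\pi/4$, the measures $Z_k$ and $\mu_k$ converge separately. All kernels vanish at $0$ and $\infty$, so vague convergence suffices.

Finally, approximate a compactly supported $p$ by smooth potentials in the same interval. Then $a$ converges locally uniformly in $\mathbb C$, so the data converge and all assertions follow. $\square$

Call a sequence $f_k$ *tame* in $O_+$ if $\log|f_k|\le h_k$, where the $h_k\ge0$ are harmonic and bounded at one point. Sums and products of tame sequences are tame. Since $\mathfrak h(i)\le M/4$, (18) and Harnack's theorem show that the entries of $m,\ell,E,F,A$ are tame for every $L^2$-bounded sequence of potentials and every sequence of points $x$.

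The next lemma is a form of Rouché's theorem which also counts zeros that approach the positive axis.

**Lemma 4.** *Let $f_k,g_k$ be holomorphic in $O$, without zeros on the positive axis, and tame in $O_+$. Assume that:*

1. *$f_k$ and $g_k$ converge locally uniformly in $O_+$ to the same function $f\not\equiv0$;*
2. *$Z_{g_k}$ is locally bounded on $O\cap\Omega'$;*
3. *a continuous argument $\phi_k$ of $f_k/g_k$ on $O\cap(0,\infty)$ is locally uniformly bounded, and $\limsup\int_J|\phi_k|<\pi|J|$ for every nondegenerate compact interval $J$.*

*Then $Z_{f_k}-Z_{g_k}\to0$ vaguely on $O\cap\Omega'$. Also $\int\chi(|z|)\,d(\nu_{f_k}-\nu_{g_k})\to0$ whenever $\chi(|z|)\in C_c^\infty(O)$.*

**Proof:** The functions $h_k$ and $h_k-\log|f_k|$ are nonnegative, superharmonic and bounded at a point $z_0$ where $f\neq0$. Map $O_+$ conformally onto the unit disc with $z_0\mapsto0$. The map is analytic across the real segments, and circular means are at most the value at the centre. Hence the integral of $|\log|f_k||$ over $\{0<y<\delta\}$, within a compact part of $O$, is $O(\delta)$ uniformly in $k$. The same holds for $g_k$. Therefore $\log|f_k/g_k|\to0$ in $L^1_{\rm loc}$ up to the real axis.

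Subtract (16) for $f_k$ and $g_k$, with $\Theta$ supported in $\operatorname{Re}z>0$ and $\partial_y\Theta=0$ on $\mathbb R$:

$$
2\pi\int\Theta\,d(Z_{f_k}-Z_{g_k})=-\int\phi_k\,\partial_s\Theta\,ds+o(1).
$$

So $Z_{f_k}$ is locally bounded. Along a subsequence, $Z_{f_k}-Z_{g_k}\to\sigma$ and $\phi_k\rightharpoonup\phi$. The measure $\sigma$ is integer valued, and by Hurwitz's theorem it lives on the positive axis. The identity says that $\phi'=2\pi\sigma$.

Thus $\phi$ is a step function with jumps in $2\pi\mathbb Z$. By condition 3, all its values lie in $(-\pi,\pi)$. Hence $\sigma=0$ and $\phi$ is constant. Now (16) with $\Theta=\chi(|z|)(\pi-\arg z)$ gives the second assertion. $\square$

We will check condition 3 with the following identity for $X,Y\in U(1,n)$:

$$
\frac{(XY)_{11}}{X_{11}Y_{11}}=1+\frac{X_{12}}{X_{11}}\frac{Y_{21}}{Y_{11}}. \tag{19}
$$

By (4), the right side has positive real part, and its argument is at most $\frac\pi2-|X_{11}|^{-1}$ in absolute value.

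**Lemma 5.** *Let $p_k$ be compactly supported and bounded in $L^2$.*

*(a) If $p_k(\cdot+x_k)\rightharpoonup0$, then the data of $p_k$ differ by $o(1)$ from the sum of the data of $p_k1_{<x_k}$ and $p_k1_{>x_k}$.*

*(b) If $p_k(\cdot+x_k)\rightharpoonup0$ for every sequence $x_k$, then $Z[p_k]\to0$.*

**Proof:** (a) Pass to a subsequence along which all quantities converge. By (5) and (8) with $p=0$, the functions $a[p_k]$ and $a[p_k1_{<x_k}]\,a[p_k1_{>x_k}]$ have the same limit. By (19), the argument of their quotient on $(0,\infty)$ is at most $\pi/2$ in absolute value. Lemma 4 shows that the limits of $Z$ add. The limits of $\mu$ add because $|a|$ determines $\mu$ through (17).

(b) Cut $p_k$ into a bounded number of pieces of mass at most $\delta$. The hypothesis survives restriction to intervals, so (a) applies at each cut. The zeros belonging to each piece satisfy $\omega\le\delta$, and $\delta$ is arbitrary. $\square$

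### B. General potentials

**Proposition 1.** *The data $(Z,\nu)$ extend continuously to all $p\in L^2$, and*

$$
\|p\|_2^2=\nu(\Omega)=\int\omega\,dZ+\mu(\mathbb R). \tag{20}
$$

*Formula (17), the bounds (18) on $A$ and $\mathrm{adj}A$, their limits, and Lemma 5 remain valid. The measure $\mu$ has no atom on $(0,\infty)$. If $p=u_x$ with $u\in H^1$, then*

$$
\int\omega(z)|z|^{-1/2}\,dZ(z)<\infty. \tag{21}
$$

**Proof:** *Extension.* Let $p_k\to p$ in $L^2$ with $p_k$ compactly supported, and let $R_k\to\infty$ slowly. Apply Lemma 5(a) at $\pm R_k$. The outer pieces have mass $o(1)$. The data of the middle piece differ by $o(1)$ from those of $p1_{[-R_k,R_k]}$. The same $R_k$ serves for any two approximating sequences, so the data of $p_k$ have a limit which depends only on $p$. Continuity, (17), (18) and Lemma 5 follow by diagonal approximation.

*Mass identity.* Take smooth compactly supported $p_k\to p$. We must show that $\nu_k$ loses no mass at $0$ or $\infty$.

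Let $B_k$ be the product of the $b_w$ over the zeros with $\arg w\le3\pi/4$. Their number is bounded, since each has $\omega\ge\pi$. They also stay in a compact subset of $\Omega'$. Indeed, the potential $R^{-1/2}p(x/R)$ has coefficient $a(Rz)$. If $R_k\to0$ or $R_k\to\infty$, all translates of the rescaled $p_k$ tend weakly to zero, and Lemma 5(b) applies.

Let $\nu_k^0$ be $\nu_k$ with these zeros deleted. Differentiate (17) in $s$ at $z=iy$. A boundary point $s'$ contributes $ys'^2/(y^2+s'^2)^2$. A remaining zero $w$ contributes $4y|\operatorname{Re}w|\operatorname{Im}w/(|iy-w|^2|iy-\bar w|^2)$. Hence

$$
\partial_y\arg\frac{a_k}{B_k}(iy)\ge c\int\frac{y|w|^2}{(y^2+|w|^2)^2}\,d\nu_k^0(w).
$$

So $\nu_k^0(|z|<r)$ and $\nu_k^0(|z|>R)$ are bounded by a constant times the increments of this argument over $(0,r)$ and $(R,\infty)$. By Lemma 1(b), $a_k$ converges uniformly on the imaginary axis. Therefore both increments are small, uniformly in $k$, when $r$ is small and $R$ is large. This proves (20).

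The same bound gives $\nu(|z|<r)\le C(|a(ir)-1|+r)$ for small $r$. For $u\in H^1$ this is $O(r)$ by (9), which implies (21).

*Atoms.* Let $\rho>0$. Write $a=\ell(-L)W(-L,L)m(L)$ and apply (6) to the outer factors. Letting $L\to\infty$ gives $\limsup_{y\to0}y\log|a(\rho+iy)|\le0$. By (17) this limit equals $\frac12\rho\,\mu(\{\rho\})$. $\square$

We record a consequence. Let $p_k$ be bounded in $L^2$ with data converging to $(Z,\nu)$, and let $p_k(\cdot+x_k)\rightharpoonup q$. Cut at $x_k\pm R_k$, with $R_k\to\infty$ slowly. Lemma 5(a) applies at both cuts. Transfer matrices converge on bounded intervals, so the data of the middle piece tend to those of $q$. Along a subsequence,

$$
Z=Z_-+Z[q]+Z_+,\qquad\nu=\nu_-+\nu[q]+\nu_+. \tag{22}
$$

Here $(Z_\pm,\nu_\pm)$ are the limiting data of the outer pieces. The functions $a_\pm,A_\pm$ of (8) satisfy (17) and (18) with these data.

**Remark 1.** If $p\in L^1\cap L^2$, the coefficients of the truncations of $p$ converge locally uniformly on $\Omega$. Then $Z$ has no real points and is simply the set of zeros of $a$ in $\mathbb C_+$, with multiplicity. In particular, an $N$-soliton has $\mu=0$ and mass $\sum\omega(z_j)$.

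## IV. Global solutions and conservation laws

By the data of $u\in H^1$ we mean the data of $u_x$.

**Proposition 2.** *(a) Let $u_k\in H^1$ have bounded $M$ and $H$, and assume that $\sup_k\nu_k(|z|<r)\to0$ as $r\to0$. Then $u_k$ is bounded in $H^1$.*

*(b) Problem (1) has a unique solution $u\in C(\mathbb R;H^1)$, and it is bounded in $H^1$. The quantities $a$, $A$, $Z$ and $\nu$ are conserved.*

**Proof:** (a) Suppose $\Lambda_k=\|u_k\|_2\to\infty$, and put $w_k(x)=\Lambda_k^{-1/2}u_k(\Lambda_kx)$. Then $\|w_k\|_2=1$, the mass is unchanged, and $H(w_k)=\Lambda_k^{-2}H(u_k)\to0$. Hence

$$
1\le o(1)+\tfrac12\|w_k\|_\infty^2\|w_k'\|_2 .
$$

So some translates of $w_k$ converge weakly in $H^1$ to a function $w\neq0$. The measure of $w_k$ is $\nu_k$ dilated by $\Lambda_k$, and it tends vaguely to zero. By (22) and (20), $w'=0$, a contradiction.

(b) *Local existence.* Write (1) as $u_{xt}+u=\mathcal N(u)$. For $\xi\ne0$,

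$$
\hat u(\xi,t)=e^{it/\xi}\hat u_0(\xi)-\frac i\xi\int_0^te^{i(t-t')/\xi}\,\hat{\mathcal N}(\xi,t')\,dt' .
$$

As in the proof of the smoothing estimates of [20], apply Minkowski's inequality in $x$ and Plancherel's theorem in the variable $1/\xi$. This bounds the $L^2$ norm of the last term by $C\|\mathcal N\|_{L^1_xL^2_t}$, and shows that it is continuous in $t$.

On $|t|\le\tau\le1$, use the norm $\|u\|_X=\|u\|_{L_t^\infty H^1}+\|u_x\|_{L_x^2L_t^\infty}$. Then

$$
\|\mathcal N\|_{L^1_xL^2_t}\le\|u\|_{L^\infty}\|u\|_{L^2_{x,t}}\|u_x\|_{L^2_xL^\infty_t}\le C\tau^{1/2}\|u\|_X^3,\qquad\|\mathcal N\|_{L^1_tL^2_x}\le C\tau\|u\|_X^3 .
$$

The identity $u_x=u_0'+\int_0^t(\mathcal N-u)\,dt'$ controls $u_x$ in $L^2_xL^\infty_t$. It also shows that every solution in $C_tH^1$ has finite $X$ norm. Differences satisfy the same estimates. So contraction gives a unique local solution, on an interval which depends only on $\|u_0\|_{H^1}$.

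*Conservation.* We have $u_x\in C_t^1L^2$, and $U_t-V_x+[U,V]=0$ holds in $L^2$. Hence

$$
\partial_tT(x,x')=\int_{x'}^xT(x,x'')\,U_t(x'')\,T(x'',x')\,dx''=V(x)T-TV(x').
$$

Thus there is a path-independent transfer matrix $T(P,P')$ between any two points of space-time. It is holomorphic in $\zeta\neq0$, has even diagonal blocks, is unitary for $z<0$, and satisfies (4) for $z>0$.

Since $u\to0$ as $|x|\to\infty$, locally uniformly in $t$,

$$
T\big((\pm L,t),(\pm L,0)\big)\to e^{it\sigma_3/(4z)}\qquad(L\to\infty), \tag{23}
$$

locally uniformly in $\zeta\ne0$. Therefore $e^\theta m$ and $e^{-\theta}E$ solve both equations (2), while $e^{-\theta}\ell$ and $e^\theta F$ solve the adjoint equations. So $a$ and $A$ are conserved, and hence so are $\mu$ and $H$.

By (23) and (4), the quotient of $a[u_x(t)1_{[-L,L]}]$ and $a[u_x(0)1_{[-L,L]}]$ tends to $1$ locally uniformly on $(0,\infty)$. Lemma 4 shows that $Z$ is conserved, including its real points. Part (a) now bounds the $H^1$ norm, so the solution is global. $\square$

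Multiplying (7) at $P'$ by $T(P,P')$ gives the formula on which the asymptotic analysis rests:

$$
a\,T(P,P')=e^{\vartheta}\,m(P)\ell(P')+e^{-\vartheta}E(P)\,\mathrm{adj}(A)\,F(P'),\qquad\vartheta=\theta(P)-\theta(P'). \tag{24}
$$

## V. Asymptotic analysis along rays

From now on $u$ is a solution of (1), $p=u_x$, and $a,A,Z,\mu,\nu$ are its conserved quantities.

### A. Transport of mass

**Lemma 6.** *Let $(x_k,t_k)$ be a sequence such that $x_k-v(z)t_k\to+\infty$ uniformly on an annulus $O$. If $0\le\chi(|z|)\in C_c^\infty(O)$, then*

$$
\liminf_{k\to\infty}\int\chi\,d\nu\big[p(t_k)1_{<x_k}\big]\ge\int\chi\,d\nu .
$$

*If $x_k-v(z)t_k\to-\infty$, the same holds for $p(t_k)1_{>x_k}$.*

**Proof:** We may assume that $\overline O$ is compact in $\mathbb C\setminus\{0\}$. Fix $P=(x_0,0)$ and put $P_k=(x_k,t_k)$. Define

$$
\vartheta_k=\theta(P)-\theta(P_k),\qquad\tau_k=e^{-\vartheta_k}T(P,P_k)_{11}.
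$$

The function $\tau_k$ is holomorphic in $O$, with $|\tau_k|\ge1$ on the positive axis and $|\tau_k|\le1$ on the negative axis. Therefore $\nu_{\tau_k}\ge0$.

In $O_+$ we have $\operatorname{Re}\vartheta_k\ge0$ for large $k$, and $\operatorname{Re}\vartheta_k\to\infty$. By (24), $a\tau_k$ is tame and

$$
a\tau_k-m_1(P)\,\ell_1(P_k)\to0\qquad\text{locally uniformly in }O_+. \tag{25}
$$

The sequence $\tau_k$ is itself tame. Indeed, by (17), $-\log|a|$ is bounded above on $O_+$ by a nonnegative harmonic function plus a Green potential, and a subharmonic minorant of a Green potential is nonpositive.

For large $L=L_k$, set

$$
f_k=\tau_k\,a\big[p(0)1_{[-L,L]}\big],\qquad g_k=a\big[p(t_k)1_{[-L,x_k]}\big]\;a\big[p(0)1_{[x_0,L]}\big].
$$

Choose $L_k$ so large that the truncation at $\pm L_k$ changes these three coefficients and their data by $o(1)$, and that the error in (23) at $t=t_k$ is $o(1)$ on $O\cap(0,\infty)$. By (25), (5) and Lemma 3, every subsequence has a further subsequence along which $f_k$ and $g_k$ tend to the same nonzero limit.

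Put $X=T((-L,0),P)$, $Y=T(P,P_k)$ and $Y'=T(P,(L,0))$. On the positive axis the exponential factors cancel, and path independence gives

$$
\frac{f_k}{g_k}=(1+o(1))\,\frac{(XY')_{11}}{X_{11}Y'_{11}}\cdot\frac{X_{11}Y_{11}}{(XY)_{11}} .
$$

By (19), a continuous argument of this quotient is at most $\pi-2|X_{11}|^{-1}+o(1)$ in absolute value. By Lemma 3, $\int_J\log|X_{11}|\le C_JM$. Jensen's inequality then bounds $\int_J|X_{11}|^{-1}$ below by a positive constant. So Lemma 4 applies. Using $\nu_{\tau_k}\ge0$, we obtain

$$
\liminf\int\chi\,d\nu\big[p(t_k)1_{<x_k}\big]+\int\chi\,d\nu\big[p(0)1_{>x_0}\big]\ge\int\chi\,d\nu .
$$

The second term tends to zero as $x_0\to+\infty$, by (20).

For the last assertion use the symmetry $u(x,t)\mapsto\bar u(-x,-t)$ of (1). It replaces $T(x,x')$ by $\sigma_3T(-x',-x)^T\sigma_3$. So it preserves $a$ and the data, and it exchanges left and right. $\square$

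**Proposition 3.** *As $t\to\pm\infty$, the measure $|t|\,|u_x(vt,t)|^2\,dv$ converges weakly to the image of $\nu$ under $z\mapsto v(z)$.*

**Proof:** Fix $v_0\in\mathbb R$. By Lemma 6 and (20), the lower limit of the mass in $\{x/t<v_0\}$ is at least $\nu\{v(z)<v_0\}$. The lower limit of the mass in $\{x/t>v_0\}$ is at least $\nu\{v(z)>v_0\}$. The total mass is $\nu(\Omega)$. So both masses converge whenever $\nu\{v(z)=v_0\}=0$. $\square$

### B. Limit profiles

We call a nonzero $w\in H^1$ a *cluster of velocity $v$* if $\mu[w]=0$ and $Z[w]$ lies on the semicircle $v(z)=v$. Lemma 8 below shows that clusters are multi-solitons or limits of them.

**Lemma 7.** *Let $t_k\to\pm\infty$, $x_k/t_k\to v\in[-\infty,\infty]$, and $u(\cdot+x_k,t_k)\rightharpoonup w\neq0$ in $H^1$. Then $0<v<\infty$ and $w$ is a cluster of velocity $v$. In (22), $\nu_-=\nu$ on $\{\pm(v-v(z))>0\}$ and $\nu_+=\nu$ on $\{\pm(v-v(z))<0\}$.*

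**Proof:** *Step 1: support.* Take $R_k=o(|t_k|)$ in (22) and apply Lemma 6 at the two cuts. Since $\nu_\pm\le\nu$, this gives the last assertion. Hence $\nu[w]$ lives on $\{v(z)=v\}$. It is nonzero by (20), so $v=1/(4\rho^2)$ for some $\rho\in(0,\infty)$.

By Proposition 1, $\mu[w]$ has no atom at $\rho$. It remains to exclude an atom at $-\rho$. Such an atom is the analogue of the infinite-order rogue wave of [19]. The sign of $\operatorname{Re}\vartheta$ cannot exclude it, because $-\rho$ is a stationary point of the phase.

*Step 2: measuring the atom.* Let $\mathbb D=\{z\in\mathbb C_+:|z+\rho|<\rho/2\}$ and $e_c(z)=\exp(-ic/(z+\rho))$. For a bounded holomorphic $f$ on $\mathbb D$, let $\kappa(f)$ be the largest $c\geq0$ for which $f/e_c$ is bounded, with $\kappa(0)=\infty$. For a matrix, take the minimum over its entries. The canonical factorization and the maximum principle give the following facts.

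- For scalars, $\kappa(fg)=\kappa(f)+\kappa(g)$. If $f\not\equiv0$ is holomorphic at $-\rho$, then $\kappa(f)=0$.
- If $\kappa(f)\ge c$, then $\sup|f/e_c|\le e^{2c/\rho}\sup|f|$. So the inequality $\kappa\ge c$ passes to bounded pointwise limits.
- For a function of the form (17), $\kappa=\frac12\rho\,\mu(\{-\rho\})\le\frac12\rho M$.

By (6), all Jost solutions are uniformly bounded on $\mathbb D$. We must show that $\kappa(a[w])=0$. Since $\mu[w]\le\mu$, we may assume $\kappa(a)>0$.

*Step 3: a dilation.* Take $P=(0,0)$ and $P'=(x_k,t_k)$ in (24), and write it as

$$
e^{\vartheta_k}\xi_k+e^{-\vartheta_k}\eta_k=a\,T_k . \tag{26}
$$

The matrices $\xi_k,\eta_k$ are uniformly bounded on $\mathbb D$, and each $T_k$ is bounded there. Let $\ell^w,F^w$ be the Jost solutions of $w$ at $x=0$. By (8), along a subsequence, $a=a_-a[w]a_+$ and $A=A_+A[w]A_-$. The limits of $\xi_k$ and $\eta_k$ are

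$$
\xi=a_-\,m(P)\,\ell^w,\qquad\eta=a_+\,E(P)\,\mathrm{adj}\big(A[w]A_-\big)F^w .
$$

We claim that

$$
\kappa(\xi)+\kappa(\eta)\ge\kappa(a). \tag{27}
$$

The constant linear functionals which increase $\kappa(\xi)$ form a proper subspace, and likewise for $\eta$. Applying a functional outside both subspaces, we may assume that (26) is scalar.

Let a hat denote composition with $z\mapsto-\rho+(1-|t_k|^{-1})(z+\rho)$. This map sends $\mathbb D$ into itself and tends to the identity. Also $\kappa(\hat a)\ge\kappa(a)$. Uniformly on $\mathbb D$,

$$
\delta_k=\hat\vartheta_k-\vartheta_k\to\delta=\pm i(z+\rho)\Big(v-\frac1{4z^2}\Big).
$$

Formula (26) and its dilated version give

$$
\xi_k\hat\eta_ke^{-\delta_k}-\eta_k\hat\xi_ke^{\delta_k}=a\,T_k\,\hat\eta_ke^{-\hat\vartheta_k}-\hat a\,\hat T_k\,\eta_ke^{-\vartheta_k}.
$$

For each $k$, the right side has $\kappa\ge\kappa(a)$. The left side is uniformly bounded and tends to $-2\xi\eta\sinh\delta$. Since $\kappa(\sinh\delta)=0$, (27) follows.

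*Step 4: conclusion.* For any $L^2$ potential, any $x$, and any bounded holomorphic matrix $\Gamma$ of suitable size,

$$
\kappa(m)=\kappa(\ell)=0,\qquad\kappa(E\Gamma)=\kappa(\Gamma),\qquad\kappa(\Gamma F)=\kappa(\Gamma).
$$

To see this, note that the left sides do not depend on $x$, because $W(x,x')$ and its inverse are bounded on $\mathbb D$. By (5), $\kappa(m(x))\le\kappa(a[p1_{>x}])$, which tends to zero as $x\to+\infty$. Multiplying $E_2\Gamma$ by $\mathrm{adj}E_2$ gives

$$
\kappa(\Gamma)\le\kappa(E(x)\Gamma)\le\kappa(\Gamma)+\kappa(a[p1_{<x}]),
$$

and we let $x\to-\infty$. The cases of $\ell$ and $F$ are symmetric.

Since $\kappa(a)>0=\kappa(m\ell)$, (7) gives $\kappa(\mathrm{adj}A)=0$. As $\mathrm{adj}A=\mathrm{adj}(A[w]A_-)\,\mathrm{adj}A_+$, also $\kappa(\mathrm{adj}(A[w]A_-))=0$. Therefore $\kappa(\xi)=\kappa(a_-)$ and $\kappa(\eta)=\kappa(a_+)$. Now (27) reads

$$
\kappa(a_-)+\kappa(a_+)\ge\kappa(a_-)+\kappa(a[w])+\kappa(a_+),
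$$

so $\kappa(a[w])=0$. $\square$

**Lemma 8.** *Let $w$ be a cluster, with $Z[w]$ on $|z|=\rho$. There are $N_l$-solitons $S_l$, taken at $t=0$, such that $S_l\to w$ uniformly and $S_l'\to w'$ in $L^2$. Their eigenvalues converge to $Z[w]$, and $N_l=N$ if $Z[w]$ has $N<\infty$ points counted with multiplicity. Moreover*

$$
\|w\|_\infty\le\tfrac14\rho^{-1/2}\int\omega\,dZ[w]. \tag{28}
$$

*If $Z[w]$ is one simple point, then $w$ is a soliton (12) or (14) at $t=0$.*

**Proof:** Take $w_l\in C_c^\infty$ with $w_l\to w$ in $H^1$. By Proposition 1 and $\mu[w]=0$, we can select $N_l$ zeros of $a[w_l]$ with three properties. They converge to $Z[w]$, their moduli tend uniformly to $\rho$, and the sum of their weights $\omega$ tends to $\|w'\|_2^2$.

Remove these zeros one at a time by (10), with $\Phi_1=e^{iz_1x}m$. This solution has $\psi=0$ to the right of the support and $\varphi=0$ to the left. So each step preserves $C_c^\infty$, divides $a$ by $b_{z_1}$, and lowers the mass by $\omega(z_1)$. The final potential has mass $o(1)$, and its transfer matrix $T_l^0(x,0)$ tends to $e^{izx\sigma_3}$. We have

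$$
T^{w_l}(x,0)=B_l(x)\,T_l^0(x,0)\,B_l(0)^{-1},
$$

where $B_l$ is a product of $N_l$ matrices (10) with the conjugate parameters.

Now apply to the zero potential the $N_l$ transformations with the same parameters and the same vectors at $x=0$. Perturb them slightly, so that the parameters are distinct and the vectors generic. We obtain an $N_l$-soliton $S_l$ with

$$
T^{S_l}(x,0)=\tilde B_l(x)\,e^{izx\sigma_3}\,\tilde B_l(0)^{-1},\qquad\tilde B_l(0)-B_l(0)\to0\quad\text{for }|z|\ge3\rho .
$$

By (11), $B_l^{\pm1}$ and $\tilde B_l^{\pm1}$ are bounded on $|z|\ge3\rho$, uniformly in $x$ and $l$.

Let $q$ be a weak limit of $S_l'$. By the two formulas above, $T^w(x,0)\,T^q(x,0)^{-1}$ is bounded for $|z|\ge3\rho$. It is entire in $\zeta$ and equals $I$ at $\zeta=0$, so it equals $I$ everywhere. Hence $q=w'$. The masses converge by Remark 1, so $S_l'\to w'$ strongly.

The values $H(S_l)=\frac12\sum\operatorname{Im}z_j^{-2}$ are bounded by $C\sum\omega(z_j)$. By Proposition 2(a), $S_l$ is bounded in $L^2$. The inequality $\|f\|_\infty^2\le\|f\|_2\|f'\|_2$ gives uniform convergence, and (11) gives (28).

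If $N=1$, the centres of the solitons $S_l$ stay bounded because $w\ne0$. So the limit is (12) or (14). $\square$

## VI. Soliton resolution

### A. Arbitrary initial data

**Proposition 4.** *Let $u$ be the solution of (1) for any $u_0\in H^1$. Every sequence $t_k\to\pm\infty$ has a subsequence with the following property. There are at most countably many clusters $w_j$, with velocities $v_j$, and centres $x_k^j$ such that*

$$
\frac{x_k^j}{t_k}\to v_j,\qquad|x_k^i-x_k^j|\to\infty\quad(i\ne j),\qquad\sum_jZ[w_j]=Z[u_0],\qquad\sum_j\|w_j\|_\infty<\infty,
$$

*and*

$$
\lim_{k\to\infty}\Big\|u(\cdot,t_k)-\sum_jw_j(\cdot-x_k^j)\Big\|_{L^\infty(\mathbb R)}=0. \tag{29}
$$

*In particular, $\|u(\cdot,t)\|_\infty\to0$ if and only if $Z[u_0]=0$.*

**Proof:** By Proposition 2, $u(t_k)$ is bounded in $H^1$. We use the profile decomposition [21], whose proof is unchanged for vector functions. It gives a subsequence, centres with $|x_k^i-x_k^j|\to\infty$, and nonzero weak limits $w_j$ of $u(\cdot+x_k^j,t_k)$. The remainders

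$$
r_k^J=u(t_k)-\sum_{j\le J}w_j(\cdot-x_k^j)
$$

satisfy $\sup_J\limsup_k\|r_k^J\|_{H^1}<\infty$ and $\lim_J\limsup_k\|r_k^J\|_{4}=0$. By the Gagliardo–Nirenberg inequality, $\varepsilon_J=\limsup_k\|r_k^J\|_\infty\to0$.

After a diagonal extraction, each $x_k^j/t_k$ converges in $[-\infty,\infty]$. By Lemma 7, each $w_j$ is a cluster and the limit is its velocity.

Fix $J$ and cut $p(t_k)$ at the points $x_k^j\pm R_k$, $j\le J$, with $R_k\to\infty$ slowly. As in (22), $Z-\sum_{j\le J}Z[w_j]$ is the limit of the sum of the measures $Z$ of the $J+1$ remaining pieces. In particular it is nonnegative. On these pieces $|u(t_k)|\le\varepsilon_J+o(1)$.

Suppose a point $z_0\in\Omega'$ belongs to this difference for every $J$. Then we can choose pieces $q_J$ such that $Z[q_J]$ has a point within $1/J$ of $z_0$, while

$$
\Big|\int_Iq_J\Big|\le2\varepsilon_J+1/J\qquad\text{for every bounded interval }I .
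$$

All translates of $q_J$ then tend weakly to zero, which contradicts Lemma 5(b). Hence $\sum_jZ[w_j]=Z$.

By (28) and (21), $\sum\|w_j\|_\infty<\infty$. Together with $\varepsilon_J\to0$, this gives (29). The last assertion holds because every cluster has $Z[w]\ne0$. $\square$

**Remark 2.** The sequence $t_k$ is arbitrary. So the $L^\infty$ distance from $u(\cdot,t)$ to the set of such sums tends to zero as $t\to\pm\infty$. If the points of $Z$ are simple and have distinct moduli, each $w_j$ is a single soliton (12) or (14).

### B. Solitons with distinct velocities

We now assume that no other part of the mass travels at the velocity of a soliton. This corresponds to the hypothesis of distinct velocities in [5].

**Proposition 5.** *Let $u_0\in H^1$. Assume that every point $z_j$ of $Z$ is nonreal and satisfies $\nu\{|z|=|z_j|\}=\omega(z_j)$. Then there are constant vectors $\gamma_j^\pm\in\mathbb C^n\setminus\{0\}$ such that*

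$$
\lim_{t\to\pm\infty}\Big\|u(\cdot,t)-\sum_jS(\cdot,t;z_j,\gamma_j^\pm)\Big\|_{L^\infty(\mathbb R)}=0. \tag{30}
$$

*The sum may be infinite, and it converges absolutely and uniformly.*

**Proof:** Fix the sign of $t$ and an index $j$. In any decomposition (29), the cluster $w$ that contains $z_j$ has no other point. By Lemma 8, $w=S(\cdot,0;z_j,\gamma^w)$ for some $\gamma^w$. Let $x_k$ be its centres.

By Lemma 7, the data $(Z_\pm,\nu_\pm)$ in (22) are the restrictions of $(Z,\nu)$ to the two sides of the circle $|z|=|z_j|$. So they do not depend on the subsequence, and $a_\pm(z_j)\neq0$.

We show that $A_-$ does not depend on the subsequence either. Write $A=BA_-$ with $B=A_+A[w]$, and let $A=\tilde B\tilde A_-$ come from another subsequence. Put

$$
G=A_-\tilde A_-^{-1}=B^{-1}\tilde B .
$$

This matrix is holomorphic in $\mathbb C_+$, because $\det\tilde A_-$ and $\det B$ have no common zero. By (18),

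$$
\log\|G\|\le2\mathfrak h_--\log|a_-|,\qquad\log\|G\|\le2\mathfrak h_+-\log|a_+b_{z_j}| .
$$

By (17), each right side is a Green potential plus the Poisson integral $\frac12\int|s'|\,y\,|z-s'|^{-2}\,d\mu_\mp(s')$. So the least harmonic majorant of $\log^+\|G\|$ lies below both Poisson integrals. The measures $\mu_-$ and $\mu_+$ are mutually singular, so this majorant is zero.

Thus $\|G\|\le1$, and by symmetry $\|G^{-1}\|\le1$. A holomorphic function with unitary values is constant. By Lemma 2 and the uniform $H^1$ bound, $A_-(iy)$ and $\tilde A_-(iy)$ tend to $I$ as $y\to0$. Hence $G=I$. It follows that $a_+=a/(b_{z_j}\det A_-)$ is also independent of the subsequence.

At $z=z_j$ we have $\ell m=0$, and the kernel of $\ell$ is the range of $E$. So $u$ satisfies (13) at $z_j$ with a constant vector $\gamma_j\ne0$. Evaluate this relation at $(x_k,t_k)$, pass to the limit by (8), and compare with (13) for $w$. Since $E^w$ has full rank and $A_-(z_j)$ is invertible, we get

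$$
e^{-2\theta(x_k,t_k;z_j)}\gamma_j^\pm\to\gamma^w,\qquad\text{where}\quad\gamma_j^\pm=\frac{A_-(z_j)\,\gamma_j}{a_+(z_j)} . \tag{31}
$$

The superscript is the sign of $t$, on which $A_-$ and $a_+$ depend. By (12), this means that $w(\cdot-x_k)-S(\cdot,t_k;z_j,\gamma_j^\pm)\to0$ uniformly.

By (11) and (21), we may sum over $j$. So every sequence $t_k\to\pm\infty$ has a subsequence along which (30) holds, always with the same vectors $\gamma_j^\pm$. This proves (30). $\square$

**Remark 3.** The hypothesis holds, for example, when $u_{0,x}$ decays exponentially and the zeros of $a$ in $\mathbb C_+$ are simple with distinct moduli. In that case $a$ is holomorphic across $\mathbb R$, so $\mu$ has no atoms. Real zeros of $a$ are permitted. For an $N$-soliton with $\sigma=1$, (30) is the decomposition of [5, Proposition 2]. In general, (31) also contains the shift and the change of polarization caused by the radiation.

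## VII. Conclusion and discussions

We have shown that the bright solitons of [5] and their degenerate limits describe the long-time behaviour, in the uniform norm, of every $H^1$ solution of the $n$-component FL equation (1). The conserved measure $Z$ lists all the solitons that appear, including the algebraic ones. The conserved measure $\nu$ gives the asymptotic distribution of the mass over velocities. Under the hypothesis of Proposition 5, the positions, phases and polarizations converge.

Our estimates give no rate of convergence, whereas [5] gives an exponential rate for pure solitons and [9,10] give rates for weighted scalar data. We have not determined how a multiple point of $Z$ divides into clusters. The mixed sign $\sigma=-1$ and plane-wave backgrounds are not covered, since the positivity and finiteness of $\nu$ are essential to the proof.
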